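\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
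\newcommand{\cT}{\mathcal{T}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title[Limit Hilbert--Kunz multiplicities]{Limit Hilbert--Kunz multiplicities, abelian varieties and polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trivedi proved that the Hilbert--Kunz multiplicities of the reductions modulo $p$ of a two-dimensional graded domain converge as $p\to\infty$. We prove that this limit exists, in every dimension and for every homogeneous ideal of finite colength, when the projective spectrum of the ring is a finite image of the product of an abelian variety, a toric variety and a curve. The limit has a description in characteristic zero, and it is a lower bound for the multiplicities of almost all reductions. The same holds for the Frobenius asymptotic cohomology of every vector bundle on such a product. For the $m$-th power of a principal polarization in dimension $g$, with $m\ge3$, the Hilbert--Kunz multiplicity of the section ring is $m^{2g}/((g+1)(m-1)^g)$ in every positive characteristic. The existence of the limit for arbitrary rings is not settled here.
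\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We fix an algebraically closed field $K$ of characteristic zero. Let $R$ be a standard graded domain of dimension $d$ over a perfect field of characteristic $p$, and let $I$ be an $R_+$-primary ideal. Monsky \cite{Mo83} proved that the \emph{Hilbert--Kunz multiplicity}
\[
\eHK(I)=\lim_{q=p^e\to\infty}q^{-d}\dim R/I^{[q]}
\]
exists. If $R$ and $I$ are defined over $K$ instead, they have a \emph{model} over $S=\Spec D$, for a finitely generated subring $D\subset K$. Each closed point $s\in S$ has a finite residue field $\kappa(s)$, of characteristic $p(s)$, and gives a reduction $I_s\subset R_s$.

\begin{definition}\label{def:conv}
A real function $u$ on the closed points of $S$ \emph{converges} to $u_\infty$ if, for every $\varepsilon>0$, the inequality $|u(s)-u_\infty|<\varepsilon$ holds on a dense open subset of $S$. It converges \emph{from above} if in addition $u(s)\ge u_\infty$ on a dense open subset.
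\end{definition}

Over a number field this is convergence as $p(s)\to\infty$. It is a long-standing question whether $\eHK(I_s)$ always converges, and whether the limit can be described in characteristic zero; see \cite{Tr07,BLM12,Bri16}. The numbers $\eHK(I_s)$ do depend on $s$. For the maximal ideal of the Fermat quartic curve they equal $3$ if $p\equiv\pm1\pmod 8$ and $3+p^{-2}$ if $p\equiv\pm3\pmod8$ \cite{HM93}. We answer both parts of the question for a class of rings that contains the cones over all abelian varieties.

\begin{theoremA}[Theorems~\ref{thm:HK} and~\ref{thm:local}, Lemma~\ref{lem:product}]
Let $R$ be a standard graded domain over $K$ of dimension at least two. Suppose that there is a finite surjective morphism
\[
A\times T\times C\longrightarrow\Proj R,
\]
where $A$ is an abelian variety, $T$ is a normal projective toric variety and $C$ is a smooth projective curve; each factor may also be a point. Then $\eHK(I_s)$ converges from above for every homogeneous $R_+$-primary ideal $I$. If $C$ is a point, the same holds for every $R_+$-primary ideal, homogeneous or not.
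\end{theoremA}

There is no condition on the dimension, the polarization or the singularities of $\Proj R$, and the ideal need not respect any group action. The theorem applies, for example, to all projective embeddings of abelian varieties, Kummer varieties, hyperelliptic varieties and symmetric powers of abelian varieties.

The group structures enter only through an endomorphism. We call a polarized variety $(Y,L)$ \emph{dynamical} if
\[
Y=Z\times C,\qquad L=H\boxtimes M,
\]
where $C$ is a smooth projective curve or a point, $Z$ is a geometrically integral projective variety, $H$ and $M$ are ample, and there is an endomorphism $f$ of $Z$ with $f^*H\cong H^a$ for an integer $a\ge2$. Put $N=\dim Y\ge1$. For a vector bundle $E$ on $Y$ and $t\in\RR$, consider the Frobenius asymptotic cohomology in the sense of Brenner \cite{Br13},
\begin{equation}\label{eq:hhat}
\hat h^i(E_s,t)=\lim_{q\to\infty}q^{-N}\,h^i\big(Y_s,\,F_q^*E_s\otimes L_s^{\lfloor tq\rfloor}\big).
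\end{equation}
Here $F_q$ is the $q$-th power Frobenius morphism, and $q$ runs through the powers of $|\kappa(s)|$.

\begin{theoremB}[Theorem~\ref{thm:main}]
Let $(Y,L)$ be dynamical over $K$, and let $E$ be a vector bundle on $Y$. For every $i$ the functions $t\mapsto\hat h^i(E_s,t)$ converge from above, uniformly on bounded intervals, to a function $\hat h^i_\infty(E,t)$. If $C$ is a point, then
\[
\hat h^i_\infty(E,t)=\lim_{k\to\infty}a^{-kN}\,h^i\big(Z,\,f^{k*}E\otimes H^{\lfloor ta^k\rfloor}\big).
\]
If $C$ is a curve, the limit is given by the Harder--Narasimhan polygons of the direct images of these bundles on $C$, through formula \eqref{eq:eta0}.
\end{theoremB}

The proof compares two families of test sheaves on $Z_s$: the direct images of line bundles under powers of Frobenius, and their direct images under powers of $f$. Once a bundle has been pulled back by a map of large degree, the cohomology of its tensor product with a fixed test sheaf depends, to leading order, only on the rank of that sheaf (Lemma~\ref{lem:compare}). Since $f$ commutes with Frobenius, the two families therefore give the same limit on each fiber. The sheaves in the second family come from characteristic zero, so for them the rate of convergence is independent of $s$. No estimate for Frobenius on $Z_s$ that is uniform in $p$ is needed. On the curve, Frobenius changes normalized slopes by $O(1/p)$, and its direct images lift to characteristic zero as vector bundles. The lifting gives convergence from above.

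\medskip\noindent\textbf{Abelian varieties.}
On an abelian variety, $\hat h^i_\infty$ is the cohomological rank function of Jiang and Pareschi \cite{JP20}. Write $h^1_{\cI_0}(xL)$ for the first rank function of the ideal sheaf of the origin.

\begin{theoremC}[Corollary~\ref{cor:JP}, Theorem~\ref{thm:ppav}]
Let $L$ be an ample and base-point-free line bundle on an abelian variety $A$ of dimension $g\ge1$. Let $I\subset\bigoplus_{j\ge0}H^0(A,L^j)$ be the ideal generated by $H^0(A,L)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Over $K$, the multiplicities $\eHK(I_s)$ converge from above to
\[
\chi(L)\Big(\frac1{g+1}+\int_0^1\frac{h^1_{\cI_0}(xL)}{(1-x)^{g+2}}\,dx\Big).
\]
\item Over an algebraically closed field of any characteristic $p>0$, if $L=\Theta^m$ for a principal polarization $\Theta$ and $m\ge2$, then
\[
\eHK(I)=\frac{m^{2g}}{(g+1)(m-1)^g}.
\]
\end{enumerate}
\end{theoremC}

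For $m\ge3$ the bundle $\Theta^m$ is normally generated, so the ideal in (ii) is the homogeneous maximal ideal. The value depends neither on $p$ nor on the moduli of $(A,\Theta)$. In particular it is the same for ordinary and for supersingular varieties.

\medskip\noindent\textbf{Relation to known results.}
When $A$ and $T$ are points, Theorem~A is the theorem of Trivedi \cite{Tr07}. Our treatment of Frobenius on the curve follows that paper and \cite{Br06}. The limit is also known for diagonal hypersurfaces \cite{GM10} and for Segre products of curves, with the Segre products of ideals \cite{Tr19}. For monomial ideals in toric rings the multiplicity does not depend on $p$ \cite{Wa00}. The case $g=1$ of Theorem~C(ii) is in \cite{BC97,FT03}. Hilbert--Kunz multiplicities in section rings of abelian surfaces are studied in \cite{Irr26}, where explicit irrational values are obtained. We know of no earlier convergence theorem for abelian varieties of arbitrary dimension.

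The comparison of a direct image with a free module goes back to Monsky \cite{Mo83}, and its use for interchanging two limits to Tucker \cite{Tu12}. Colengths along the iterates of a self-map of a local ring are studied in \cite{MMS13}. What we add is the passage between Frobenius and an endomorphism defined in characteristic zero, and its combination with the theory on curves. The method depends on that endomorphism. It does not decide the question for arbitrary graded rings, and we make no claim about them.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:test} contains the comparison of test sheaves, and Section~\ref{sec:curves} the estimates on curves. Theorem~B is proved in Section~\ref{sec:main}, Theorem~A in Section~\ref{sec:HK}, and Theorem~C in Section~\ref{sec:abelian}.

\medskip\noindent\textbf{Models.}
We enlarge $D$ and shrink $S$ freely. This does not affect the statements. Indeed, the invariants above are unchanged by finite extensions of $\kappa(s)$, and by Chevalley's theorem the image of a dense open set under a dominant morphism of finite type contains a dense open set. By generic flatness, any finite collection of morphisms, coherent sheaves and exact sequences over $K$ has a model in which all sheaves are flat over $S$. The sequences then remain exact on the fibers. We also assume that the fibers of integral schemes are geometrically integral, that those of smooth schemes are smooth, and that dimensions, ranks and degrees are constant.

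\section{Test sheaves}\label{sec:test}

In this section $(Y,L)=(Z\times C,H\boxtimes M)$ is dynamical over an arbitrary field. Put $n=\dim Z$ and $c=\dim C\in\{0,1\}$, so that $N=n+c$. Let $\gamma$ be the genus of $C$ if $c=1$. We use the same letter for a sheaf on a factor and for its pull-back to $Y$, and we write $f$ also for $f\times1$. Since $f^*H\cong H^a$ is ample, $f$ is finite and surjective of degree $a^n$.

\subsection{Growth of cohomology}

\begin{lemma}\label{lem:growth}
Let $\cT$ be a coherent sheaf on $Z$ of dimension at most $m$. There is a constant $\Gamma$ such that
\[
\sum_ih^i(Z,\cT\otimes H^u)\le\Gamma\,(|u|+1)^m\qquad\text{for all }u\in\ZZ.
\]
If the ground field is $K$, one constant works for all fibers of a suitable model.
\end{lemma}

\begin{proof}
We may assume that the field is infinite and that $\cT\ne0$. Let $H^b$ be very ample, and put $\cT'=\bigoplus_{0\le j<b}\cT\otimes H^j$. A general linear projection gives a finite morphism $\rho$ from the scheme-theoretic support of $\cT$ to $\PP^{m'}$, with $m'\le m$ and $\rho^*\OO(1)=H^b$. It suffices to bound the cohomology of the twists of $\rho_*\cT'$. This sheaf has a finite resolution by direct sums of line bundles, and $\sum_ih^i(\PP^{m'},\OO(u))\le(|u|+1)^{m'}$. The resulting constant depends only on $b$, $m$ and the line bundles in the resolution. Over $K$, both $\rho$ and the resolution extend to a model.
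\end{proof}

\begin{definition}
Let $B,x,y\ge1$. A vector bundle $V$ on $Y$ has \emph{size} $(B;x,y)$ if there is an exact sequence
\[
V_N\to\dots\to V_0\to V\to0
\]
in which each $V_j$ is a direct sum of at most $B$ line bundles $H^u\boxtimes P$, with $|u|\le Bx$ and $|\deg P|\le By$. For $c=0$ the condition on $P$ is omitted.
\end{definition}

\subsection{The comparison}

\begin{lemma}[comparison of test sheaves]\label{lem:compare}
Let $\cG$ be a coherent sheaf of rank $r$ on $Z$, and let $B\ge1$. There is a constant $\Gamma$ such that
\[
\big|h^i(Y,V\otimes\cG)-r\,h^i(Y,V)\big|\le\Gamma\,x^{n-1}y^c
\]
for all $i$, all $x,y\ge1$ and all vector bundles $V$ of size $(B;x,y)$. If the ground field is $K$, one constant works for $\cG_s$ and all such bundles on $Y_s$, for all fibers of a suitable model.
\end{lemma}

\begin{proof}
First let $\cT$ be a coherent sheaf on $Z$ of dimension at most $n-1$. All kernels in the resolution of $V$ are locally free, so the resolution stays exact after tensoring with $\cT$. Since cohomology vanishes above degree $N$,
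\[
h^i(V\otimes\cT)\le\sum_{j=0}^Nh^{i+j}(V_j\otimes\cT).
\]
A line bundle $P$ on a curve of genus $\gamma$ has $h^0(P)+h^1(P)\le|\deg P|+2\gamma+2$. So the K\"unneth formula and Lemma~\ref{lem:growth} give
\begin{equation}\label{eq:torsion}
h^i(V\otimes\cT)\le\Gamma'x^{n-1}y^c,
\end{equation}
where $\Gamma'$ depends only on $B$, $N$, $\gamma$ and the constant of that lemma.

Choose $b>0$ such that $\cG\otimes H^b$ and $H^b$ are globally generated. Take $r$ sections of the first that form a basis at the generic point, and a nonzero section of the second. Since $Z$ is integral, they give exact sequences
\[
0\to(H^{-b})^{\oplus r}\to\cG\to\cT_1\to0,\qquad 0\to H^{-b}\to\OO_Z\to\cT_2\to0,
\]
with $\cT_1$ and $\cT_2$ of dimension at most $n-1$. Pull them back to $Y$ and tensor with $V$. By \eqref{eq:torsion}, both $h^i(V\otimes\cG)$ and $r\,h^i(V)$ differ from $r\,h^i(V\otimes H^{-b})$ by at most a constant times $x^{n-1}y^c$. Over $K$, extend the two sequences to a model and use the last assertion of Lemma~\ref{lem:growth}.
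\end{proof}

\section{Curves}\label{sec:curves}

Let $C$ be a smooth projective curve of genus $\gamma$. Harder--Narasimhan filtrations are compatible with field extensions, so in this section we may take the ground field algebraically closed.

Let $W$ be a coherent sheaf on $C$ whose torsion has length $l$. Suppose that the Harder--Narasimhan factors of its locally free quotient have slopes $\mu_j$ and ranks $r_j$. For $\lambda\in\RR$ put
\[
\Lambda^0(W,\lambda)=l+\sum_jr_j(\mu_j+\lambda)_+,\qquad \Lambda^1(W,\lambda)=\sum_jr_j(-\mu_j-\lambda)_+ .
\]
Both functions are Lipschitz in $\lambda$ with constant $\rk W$, and
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda^0(W,\lambda)&=\max_{W'\subset W}\big(\deg W'+\lambda\rk W'\big),\\
\Lambda^0(W,\lambda)-\Lambda^1(W,\lambda)&=\deg W+\lambda\rk W.
\end{aligned}
\end{equation}
By the first formula, $\Lambda^0$ is subadditive in short exact sequences.

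\begin{lemma}[test bundles]\label{lem:testcurve}
Let $W$ have rank $r$, and let $j\in\{0,1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every nonzero vector bundle $G$ on $C$,
\[
h^j(W\otimes G)\ge\rk G\cdot\Lambda^j\big(W,\chi(G)/\rk G\big).
\]
\item For every line bundle $P$ on $C$, $|h^j(W\otimes P)-\Lambda^j(W,\deg P)|\le(2\gamma+2)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every subsheaf $W'\subset W$,
\[
\rk G\cdot\deg W'+\chi(G)\rk W'=\chi(W'\otimes G)\le h^0(W'\otimes G)\le h^0(W\otimes G).
\]
This proves the case $j=0$. For $j=1$ subtract $\chi(W\otimes G)$ and use \eqref{eq:Lambda}.

(b) A semistable bundle of rank $r'$ and slope $\mu$ has no sections if $\mu<0$. If $\mu\ge0$, twisting down by $\lfloor\mu\rfloor+1$ points shows that $h^0\le r'(\mu+1)$. Summing over the Harder--Narasimhan factors gives $h^0(W\otimes P)\le\Lambda^0(W,\deg P)+r$. By (a), $h^0(W\otimes P)\ge\Lambda^0(W,\deg P)-\gamma r$. The case $j=1$ follows from Riemann--Roch.
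\end{proof}

The argument in (a) is the elementary half of the semistability criterion of Faltings \cite{Fa93}. For a version on projective space, with test sheaves supported on thickened lines, see \cite{AC26}.

\begin{lemma}[Frobenius]\label{lem:frobcurve}
Suppose that the characteristic is $p>0$, and let $W$ have rank $r$. For $j\in\{0,1\}$ the limit $\bar\Lambda^j(W,\lambda)=\lim_qq^{-1}\Lambda^j(F_q^*W,q\lambda)$ exists, and
\[
0\le\bar\Lambda^j(W,\lambda)-\Lambda^j(W,\lambda)\le\frac{2\gamma r^2}{p-1}.
\]
For every line bundle $M$ and $t\in\RR$, the numbers $q^{-1}h^j(F_q^*W\otimes M^{\lfloor tq\rfloor})$ tend to $\bar\Lambda^j(W,t\deg M)$.
\end{lemma}

\begin{proof}
We use the bound of Shepherd-Barron \cite{SB98} and Sun \cite[Thm.~3.1]{Su99}: if $Q$ is semistable, then
\[
\mu_{\max}(F_p^*Q)-\mu_{\min}(F_p^*Q)\le(\rk Q-1)\max(2\gamma-2,0).
\]
Apply it to the Harder--Narasimhan factors of $W$, and note that $F_p^*$ multiplies the length of the torsion by $p$. Subadditivity then gives the upper bound in
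\[
0\le p^{-1}\Lambda^0(F_p^*W,p\lambda)-\Lambda^0(W,\lambda)\le2\gamma r^2/p.
\]
The lower bound follows by pulling back subsheaves. Applying this to each $F_q^*W$ and summing the geometric series proves the first assertion for $j=0$. By \eqref{eq:Lambda} the differences are the same for $j=1$. The last assertion follows from Lemma~\ref{lem:testcurve}(b).
\end{proof}

\section{The convergence theorem}\label{sec:main}

Let $(Y,L)$ be dynamical, $E$ a vector bundle on $Y$, and $\varpi\colon Y\to C$ the projection. Fix $i$ and $\tau>0$. For $k\ge0$ and $|t|\le\tau$ put
\[
E_{k,t}=f^{k*}E\otimes H^{\lfloor ta^k\rfloor},\qquad W^j_{k,t}=R^j\varpi_*E_{k,t},
\]
and define
\begin{equation}\label{eq:eta0}
\eta_k(t)=\begin{cases}
a^{-kn}\,h^i(E_{k,t}) & \text{if }c=0,\\[1ex]
a^{-kn}\big(\Lambda^0(W^i_{k,t},t\deg M)+\Lambda^1(W^{i-1}_{k,t},t\deg M)\big) & \text{if }c=1.
\end{cases}
\end{equation}
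In positive characteristic, let $\bar\eta_k(t)$ be defined in the same way with $\bar\Lambda$ in place of $\Lambda$. Thus $\bar\eta_k=\eta_k$ if $c=0$.

\subsection{A single fiber}

\begin{proposition}[change of test sheaves]\label{prop:fiber}
Suppose that the ground field is finite with $q_0$ elements, or that it is perfect of characteristic $q_0=p$ and $c=0$. Then the limit $\hat h^i(E,t)$ in \eqref{eq:hhat}, taken over the powers of $q_0$, exists. There is a constant $\Gamma$ such that
\[
\big|\hat h^i(E,t)-\bar\eta_k(t)\big|\le2\Gamma a^{-k}\qquad\text{for }k\ge0,\ |t|\le\tau.
\]
If $(Y,L)$ and $E$ are the fibers of a suitable model of data over $K$, then $\Gamma$ can be chosen independently of the closed point $s$.
\end{proposition}

\begin{proof}
If $c=1$, let $\Phi=F_{q_0}\times1$ and $\Psi=1\times F_{q_0}$ be the partial Frobenius morphisms of $Z\times C$. If $c=0$, let $\Phi=F_{q_0}$ and $\Psi=1$. The morphisms $f,\Phi,\Psi$ commute, and $\Phi\Psi$ is the Frobenius of $Y$. For $k,e,e'\ge0$ put $x=a^kq_0^e$, $y=q_0^{e'}$ and
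\begin{gather*}
V(k,e,e')=(f^k\Phi^e\Psi^{e'})^*E\otimes\big(H^{\lfloor tx\rfloor}\boxtimes M^{\lfloor ty\rfloor}\big),\\
u(k,e,e')=x^{-n}y^{-c}\,h^i\big(V(k,e,e')\big).
\end{gather*}
The limit to be computed is $\lim_eu(0,e,e)$.

Resolve $E$ for $N+1$ steps by direct sums of powers of $L$. The pull-back of $L$ under $f^k\Phi^e\Psi^{e'}$ is $H^x\boxtimes M^y$. So $V(k,e,e')$ has size $(B;x,y)$, where $B$ depends only on the resolution, on $\deg M$ and on $\tau$. In a model, $B$ is independent of $s$.

Let $(\theta,\alpha)$ be $(f,a)$ or $(\Phi,q_0)$. Raising the corresponding index by one replaces $V=V(k,e,e')$ by $\theta^*V\otimes H^j$, where
\[
j=\lfloor t\alpha x\rfloor-\alpha\lfloor tx\rfloor\in\{0,\dots,\alpha-1\}.
\]
By the projection formula, $h^i(\theta^*V\otimes H^j)=h^i(V\otimes\theta_*H^j)$. The finitely many sheaves $\theta_*H^j$ are pulled back from $Z$ and have rank $\alpha^n$. Lemma~\ref{lem:compare} therefore gives constants $\Gamma,\Gamma'$ with
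\begin{align}
|u(k+1,e,e')-u(k,e,e')|&\le\Gamma a^{-k}q_0^{-e},\label{eq:stepf}\\
|u(k,e+1,e')-u(k,e,e')|&\le\Gamma'a^{-k}q_0^{-e}.\label{eq:stepF}
\end{align}
The sheaves $f_*H^j$ are compatible with base change, so in a model $\Gamma$ is independent of $s$. The constant $\Gamma'$ may depend on $s$.

Let $k'\ge k$. We pass from $u(0,e,e)$ to $u(k',e,e)$ by \eqref{eq:stepf}, then to $u(k',0,e)$ by \eqref{eq:stepF}, and then to $u(k,0,e)$ by \eqref{eq:stepf}. This gives
\[
|u(0,e,e)-u(k,0,e)|\le2\Gamma q_0^{-e}+2\Gamma'a^{-k'}+2\Gamma a^{-k}.
\]
Letting $k'\to\infty$ removes the term with $\Gamma'$.

We claim that $u(k,0,e)\to\bar\eta_k(t)$ as $e\to\infty$. For $c=0$ the two numbers are equal. For $c=1$ put $q=q_0^e$. Flat base change and the Leray spectral sequence of $\varpi$ give
\[
h^i\big(V(k,0,e)\big)=h^0\big(F_q^*W^i_{k,t}\otimes M^{\lfloor tq\rfloor}\big)+h^1\big(F_q^*W^{i-1}_{k,t}\otimes M^{\lfloor tq\rfloor}\big),
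\]
and the claim follows from Lemma~\ref{lem:frobcurve}. Thus the upper and the lower limit of $u(0,e,e)$ both lie within $2\Gamma a^{-k}$ of $\bar\eta_k(t)$. Since $k$ is arbitrary, they coincide.
\end{proof}

\subsection{Varying the fiber}
Now let the ground field be $K$. We write $\eta_k$ for the function \eqref{eq:eta0} over $K$, and $\bar\eta_{k,s}$ for the function $\bar\eta_k$ of the fiber at $s$.

\begin{theorem}\label{thm:main}
The functions $\eta_k$ converge uniformly on $[-\tau,\tau]$ to a function $\hat h^i_\infty(E,\cdot\,)$. For a suitable model:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $\varepsilon>0$ there is a dense open subset of $S$ on which $|\hat h^i(E_s,t)-\hat h^i_\infty(E,t)|<\varepsilon$ for all $|t|\le\tau$;
\item $\hat h^i(E_s,t)\ge\hat h^i_\infty(E,t)$ for all closed points $s\in S$ and all $|t|\le\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
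Choose a model and a constant $\Gamma$ as in Proposition~\ref{prop:fiber}.

(a) For fixed $k$ there are only finitely many bundles $E_{k,t}$ with $|t|\le\tau$. Over a dense open set $U_k\subset S$, all their higher direct images under $\varpi$ are flat over $S$, and hence commute with restriction to the fibers. If $c=0$, this gives $\bar\eta_{k,s}=\eta_k$ on $U_k$.

If $c=1$, extend the torsion subsheaves and the Harder--Narasimhan filtrations of the direct images from the generic fiber. By the openness of semistability \cite{Ma76}, after shrinking $U_k$ they restrict to the torsion subsheaves and the Harder--Narasimhan filtrations on all fibers. We can then apply Lemma~\ref{lem:frobcurve}. In both cases there is a constant $\Gamma_k$ such that $|\bar\eta_{k,s}-\eta_k|\le\Gamma_k/p(s)$ on $U_k$. Hence
\begin{equation}\label{eq:final}
|\hat h^i(E_s,t)-\eta_k(t)|\le2\Gamma a^{-k}+\Gamma_k/p(s)\qquad\text{for }s\in U_k,\ |t|\le\tau.
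\end{equation}

Each $U_k\cap U_{k'}$ has closed points of arbitrarily large characteristic. So \eqref{eq:final} implies $|\eta_k-\eta_{k'}|\le2\Gamma(a^{-k}+a^{-k'})$. Therefore the $\eta_k$ converge uniformly, and their limit is within $2\Gamma a^{-k}$ of $\eta_k$. Given $\varepsilon$, choose $k$ with $4\Gamma a^{-k}<\varepsilon/2$, and remove from $U_k$ the fibers over the finitely many primes $p\le2\Gamma_k/\varepsilon$.

(b) It suffices to show that $\bar\eta_{k,s}(t)\ge\eta_k(t)$ for all $k$ and all $s\in S$. For $c=0$ this is the semicontinuity of cohomology.

Let $c=1$, let $q$ be a power of $|\kappa(s)|$, and put $G_s=F_{q*}M_s^{\lfloor tq\rfloor}$. This is a vector bundle of rank $q$ on $C_s$, and
\[
\lambda_q=\frac{\chi(G_s)}q=\frac{\lfloor tq\rfloor\deg M+1-\gamma}q\longrightarrow t\deg M.
\]
Choose a complete discrete valuation ring that contains and dominates $\OO_{S,s}$. After extension to its residue field, $G_s$ lifts to a vector bundle on the curve over this ring. Indeed, the obstructions lie in the second cohomology of a curve, and the formal lift is algebraic by Grothendieck's existence theorem. Let $G$ be the generic fiber of the lift. By semicontinuity, the Leray spectral sequence and Lemma~\ref{lem:testcurve}(a),
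\begin{align*}
h^i\big((E_{k,t})_s\otimes G_s\big)&\ge h^0(W^i_{k,t}\otimes G)+h^1(W^{i-1}_{k,t}\otimes G)\\
&\ge q\big(\Lambda^0(W^i_{k,t},\lambda_q)+\Lambda^1(W^{i-1}_{k,t},\lambda_q)\big).
\end{align*}
By the projection formula, the left-hand side is $h^i(V(k,0,e))$ in the notation of the preceding proof, with $q=q_0^e$. Divide by $a^{kn}q$ and let $q\to\infty$.
\end{proof}

\section{Hilbert--Kunz multiplicities}\label{sec:HK}

Let $R$ be a standard graded domain of dimension $N+1\ge2$. Let $\pi\colon Y\to\Proj R$ be a finite surjective morphism of degree $\nu$ such that $(Y,L)$ is dynamical for $L=\pi^*\OO(1)$. The section ring $R'=\bigoplus_{j\ge0}H^0(Y,L^j)$ is a finite $R$-module of rank $\nu$. In positive characteristic, therefore, $\eHK(IR')=\nu\,\eHK(I)$ \cite{Mo83}.

\subsection{Homogeneous ideals}
Let $I$ be an $R_+$-primary ideal generated by forms of degrees $d_1,\dots,d_r$, and choose $b$ with $R_+^b\subset I$. The generators define a syzygy bundle $\cS$ on $Y$,
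\[
0\to\cS\to\bigoplus_{l=1}^rL^{-d_l}\to\OO_Y\to0.
\]
The next lemma is the usual cohomological description of the multiplicity \cite{Br06,Br13}, written in terms of the density function of \cite{Tr18}.

\begin{lemma}\label{lem:density}
Over a field as in Proposition~\ref{prop:fiber}, and for $t\ge0$,
\begin{align*}
\delta(t)&:=\lim_qq^{-N}\dim\big(R'/I^{[q]}R'\big)_{\lfloor tq\rfloor}\\
&\phantom{:}=\frac{(L^N)}{N!}\Big(t^N-\sum_l(t-d_l)_+^N\Big)+\hat h^0(\cS,t).
\end{align*}
The function $\delta$ vanishes for $t>br$, and $\eHK(IR')=\int_0^{br}\delta(t)\,dt$.
\end{lemma}

\begin{proof}
Pull back the sequence by $F_q$, twist by $L^j$ and take sections. This gives
\[
\dim\big(R'/I^{[q]}R'\big)_j=h^0(L^j)-\sum_lh^0(L^{j-qd_l})+h^0(F_q^*\cS\otimes L^j),
\]
and the formula for $\delta$ follows. We have $R_+^{brq}\subset I^{rq}\subset I^{[q]}$, and $R'$ is finite over $R$. So the left-hand side vanishes for $j\ge brq+b'$, with $b'$ independent of $q$. It is bounded by $h^0(L^j)$, and dominated convergence gives the integral.
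\end{proof}

\begin{theorem}\label{thm:HK}
Over $K$, the multiplicities $\eHK(I_s)$ converge from above to
\[
\frac1\nu\int_0^{br}\Big(\frac{(L^N)}{N!}\Big(t^N-\sum_l(t-d_l)_+^N\Big)+\hat h^0_\infty(\cS,t)\Big)\,dt .
\]
\end{theorem}

\begin{proof}
Choose a model on which $\nu$ and $(L^N)$ are constant and the inclusion $R_+^b\subset I$ holds. Apply Lemma~\ref{lem:density} to each fiber, and Theorem~\ref{thm:main} to $\cS$ with $i=0$ and $\tau=br$.
\end{proof}

The first assertion of Theorem~A follows from this theorem and the next lemma.

\begin{lemma}\label{lem:product}
Let $A$, $T$, $C$ be as in Theorem~A, and let $L$ be an ample line bundle on $A\times T\times C$. There is a finite surjective morphism $Y\to A\times T\times C$ such that $Y$, with the pull-back of $L$, is dynamical. If $C$ is a point, so is the second factor of $Y$.
\end{lemma}

\begin{proof}
Since $H^1(T,\OO_T)=0$, the bundle $L$ is the exterior product of a line bundle $L_T$ on $T$ and a line bundle $L'$ on $A\times C$. Let $L_A$ be a symmetric line bundle on $A$ that is algebraically equivalent to the restrictions $L'|_{A\times\{v\}}$, $v\in C$. Then $v\mapsto L'|_{A\times\{v\}}\otimes L_A^{-1}$ is a morphism $C\to\Pic^0(A)$.

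The homomorphism $\varphi_{L_A}\colon A\to\Pic^0(A)$ is an isogeny. So, after replacing $C$ by a smooth finite cover, the morphism above is $\varphi_{L_A}\circ\xi$ for some $\xi\colon C\to A$. The pull-back of $L'$ by the automorphism $(z,v)\mapsto(z-\xi(v),v)$ restricts to $L_A$ on every fiber. By the seesaw theorem it is of the form $L_A\boxtimes M$.

Put $Z=A\times T$ and $H=L_A\boxtimes L_T$. Let $f$ be the product of multiplication by $2$ on $A$ and of the fourth power map on $T$. Then $f^*H\cong H^4$.
\end{proof}

\subsection{Arbitrary ideals}
Suppose now that $C$ is a point, and put $d=N+1$. An isomorphism $f^*H\cong H^a$ defines an endomorphism $\varphi$ of $R'$ that multiplies degrees by $a$. As a module over itself through $\varphi$,
\[
\varphi_*R'=\bigoplus_{0\le l<a}\ \bigoplus_{j\ge0}H^0(Z,f_*H^l\otimes H^j)
\]
is finite and graded, of rank $a^d$.

\begin{theorem}\label{thm:local}
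Let $J\subset R$ be an $R_+$-primary ideal over $K$. Then $\eHK(J_s)$ converges from above to
\[
\frac1\nu\lim_{k\to\infty}a^{-kd}\dim_KR'/\varphi^k(J)R'.
\]
\end{theorem}

\begin{proof}
Let $\theta$ be either $\varphi$, on $R'$ or on a fiber of a model of $R'$, or the Frobenius of such a fiber. Accordingly let $\alpha$ be $a$ or $p$. In this paragraph we write $R'$ for the ring in question. The graded module $\theta_*R'$ has rank $\alpha^d$. So there are homomorphisms in both directions between it and $R'^{\oplus\alpha^d}$ whose cokernels are annihilated by a nonzero homogeneous element $z$. Let $\mu$ bound the number of generators of these cokernels. Let $\mathfrak a$ be an ideal containing $R'_{\ge x}$, with $x\ge1$. Tensoring with $R'/\mathfrak a$ gives
\begin{equation}\label{eq:lengths}
\big|\dim R'/\theta(\mathfrak a)R'-\alpha^d\dim R'/\mathfrak a\big|\le\mu\dim R'/(z,R'_{\ge x})=O(x^{d-1}).
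\end{equation}
If $\theta_*R'$ is generated by forms of $R'$ of degree at most $b'$, then $\theta(\mathfrak a)R'$ contains $R'_{\ge\alpha x+b'}$. So each application of $\theta$ multiplies $x+b'$ by at most $\alpha$.

For $\theta=\varphi$, all these data extend from $K$ to a model. By generic freeness we may assume that the Hilbert function of $R'/(z)$ is the same on all fibers. Then the constants for $\varphi$ are independent of $s$. Put
\[
v_s(k,e)=(a^kp^e)^{-d}\dim R'_s/\big(\varphi^k(J_s)R'_s\big)^{[p^e]}.
\]
Since $\varphi$ commutes with Frobenius, \eqref{eq:lengths} shows that raising $k$ or $e$ by one changes $v_s(k,e)$ by at most $\Gamma_sa^{-k}p^{-e}$. It also shows that $|v_s(k+1,0)-v_s(k,0)|\le\Gamma a^{-k}$, with $\Gamma$ independent of $s$. As in Proposition~\ref{prop:fiber}, it follows that
\[
\nu\,\eHK(J_s)=\lim_ev_s(0,e)=\lim_kv_s(k,0),\qquad|\nu\,\eHK(J_s)-v_s(k,0)|\le2\Gamma a^{-k}.
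\]

The numbers $v(k)=a^{-kd}\dim_KR'/\varphi^k(J)R'$ satisfy the same estimate for consecutive terms, so they converge. On the model, $R'/\varphi^k(J)R'$ is a finite $D$-module. Hence $v_s(k,0)\ge v(k)$ for all $s$, with equality on a dense open set depending on $k$. This proves both the convergence and the inequality.
\end{proof}

\section{Abelian varieties}\label{sec:abelian}

Let $A$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field, and let $L$ be ample. After a translation we may assume that $L$ is symmetric. Choose a prime $\ell$ different from the characteristic. Then $(A,L)$ is dynamical, with $f=[\ell]$ and $a=\ell^2$.

When $L$ is base-point-free, let $R'$ be its section ring, $I\subset R'$ the ideal generated by $H^0(L)$, and $\cS$ the kernel of $H^0(L)\otimes L^{-1}\to\OO_A$. The results of Section~\ref{sec:HK} apply with $R$ the subring of $R'$ generated by $H^0(L)$, since $I=R_+R'$.

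\subsection{Cohomological rank functions}
Let $E$ be a coherent sheaf on $A$, in characteristic zero, and let $t=u/v$ be rational, with $v>0$. Jiang and Pareschi define
\[
h^i_E(tL)=v^{-2g}\,h^i\big([v]^*E\otimes L^{uv}\otimes\alpha\big),\qquad\alpha\in\Pic^0(A)\text{ general}.
\]
They prove that this function extends continuously to $\RR$ \cite{JP20}.

\begin{proposition}\label{prop:JP}
For every vector bundle $E$ on $A$ over $K$ and every $t\in\RR$, we have $\hat h^i_\infty(E,t)=h^i_E(tL)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare} with $\cG=L$ gives $|\eta_k(t)-\eta_k(t')|\le\Gamma(|t-t'|+a^{-k})$ on a bounded interval. So $\hat h^i_\infty(E,\cdot\,)$ is continuous, and it suffices to treat $t\in\ZZ[1/\ell]$.

We may assume that $K$ is uncountable. Then there is a single $\alpha\in\Pic^0(A)$ with $h^i_E(tL)=a^{-kg}h^i(E_{k,t}\otimes\alpha)$ for all large $k$. By Lemma~\ref{lem:compare} with $\cG=\alpha$, this number differs from $\eta_k(t)$ by $O(a^{-k})$.
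\end{proof}

\begin{corollary}\label{cor:JP}
Theorem~C\textup{(i)} holds.
\end{corollary}

\begin{proof}
On each fiber, the function $\delta$ of Lemma~\ref{lem:density} equals $\chi(L)t^g$ for $0\le t<1$. For $t>1$ it equals $\hat h^1(\cS,t)$, because positive powers of $L$ have no $H^1$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:JP}, the multiplicities $\eHK(I_s)$ converge from above to
\[
\frac{\chi(L)}{g+1}+\int_0^\infty h^1_{\cS\otimes L}(yL)\,dy .
\]
By \cite[Prop.~8.1]{JP20}, for $0<x<1$ and $y=x/(1-x)$ one has
\[
h^1_{\cS\otimes L}(yL)=\chi(L)(1-x)^{-g}\,h^1_{\cI_0}(xL).
\]
Substitute this, with $dy=(1-x)^{-2}dx$.
\end{proof}

\subsection{Powers of a principal polarization}
Let $\Theta$ be a symmetric ample line bundle with $h^0(\Theta)=1$. Let $L=\Theta^m$ with $m\ge2$, and put $w=m-1$. The following lemma is a variant of the Wirtinger isomorphism for theta functions; compare \cite{Op11}. We give a proof that is valid in every characteristic.

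\begin{lemma}\label{lem:wirtinger}
The bundle $V=[w]^*(\cS\otimes L)\otimes L^w$ satisfies $H^0(V\otimes\alpha)=0$ for general $\alpha\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
Put $\cN=L\boxtimes L^w$ on $A\times A$, and let $\sigma(z_1,z_2)=z_1-wz_2$. The bundle $\cN$ is ample on the fibers of $\sigma$, which are abelian varieties. So $W=\sigma_*\cN$ is a vector bundle, of rank $r$ say, and its formation commutes with base change.

The isogeny $\psi(x,y)=(wx+y,\,x-y)$ satisfies $\sigma\psi(x,y)=my$. It identifies the second projection of $A\times A$ with the base change of $\sigma$ by $[m]$. The identity
\[
m(wx+y)^2+mw(x-y)^2=m^2w\,x^2+m^2y^2
\]
shows that $\psi^*\cN$ is algebraically equivalent to $\Theta^{m^2w}\boxtimes\Theta^{m^2}$. In particular it is an exterior product. Hence $W'=W\otimes\Theta^{-1}$ satisfies $[m]^*W'\cong\beta^{\oplus r}$ for some $\beta\in\Pic^0(A)$. It follows that $W'$ embeds in $([m]_*\beta)^{\oplus r}$, and that $\chi(W'\otimes\Theta^j)=rj^g$ by Riemann--Roch.

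The bundle $[m]_*\beta$ is invariant under translations, so it is an iterated extension of line bundles in $\Pic^0(A)$ \cite[Thm.~4.17]{Mu78}. The induced filtration of $W'$ has $r$ nonzero quotients, each a subsheaf of such a line bundle. Comparing Hilbert polynomials shows that each of them is the whole line bundle. So $W$ is an iterated extension of line bundles algebraically equivalent to $\Theta$. Each of these has $h^0=1$ and $h^1=0$. Therefore $H^0(W)\to W|_z$ is bijective for every point $z$ outside their $r$ theta divisors.

Take such a point and write $z=wz'$. Parametrize $\sigma^{-1}(z)$ by $x\mapsto(wx,\,x-z')$, and write the pull-back of $L^w$ under $x\mapsto x-z'$ as $L^w\otimes\alpha$. The evaluation map becomes the multiplication map
\[
H^0(L)\otimes H^0(L^w\otimes\alpha)\longrightarrow H^0\big([w]^*L\otimes L^w\otimes\alpha\big),
\]
whose kernel is $H^0(V\otimes\alpha)$. So this group vanishes for one $\alpha$, and hence for general $\alpha$.
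\end{proof}

\begin{theorem}\label{thm:ppav}
In every characteristic $p>0$, and for $t\ge0$,
\[
\delta(t)=m^g\big(t^g-m^g(t-1)_+^g\big)_+ .
\]
Consequently $\eHK(I)=m^{2g}/\big((g+1)(m-1)^g\big)$.
\end{theorem}

\begin{proof}
Let $0\le t<m/w$ and $k\ge0$. Since $L$ is symmetric,
\[
[w]^*\big(f^{k*}\cS\otimes L^{\lfloor ta^k\rfloor}\big)\cong f^{k*}V\otimes L^{-j},\qquad j=w\big(ma^k-w\lfloor ta^k\rfloor\big)>0.
\]
For every $\alpha\in\Pic^0(A)$ the ample bundle $L^j\otimes f^{k*}\alpha$ has a nonzero section. So the right-hand side embeds in $f^{k*}(V\otimes\alpha)$. Since $\ell\ne p$,
\[
H^0\big(f^{k*}(V\otimes\alpha)\big)=\bigoplus_{\beta\in\Pic^0(A)[\ell^k]}H^0(V\otimes\alpha\otimes\beta),
\]
and this vanishes for general $\alpha$ by Lemma~\ref{lem:wirtinger}. Hence $H^0(f^{k*}\cS\otimes L^{\lfloor ta^k\rfloor})=0$ for all $k$, and $\hat h^0(\cS,t)=0$ by Proposition~\ref{prop:fiber}. As $(L^g)/g!=h^0(L)=m^g$, Lemma~\ref{lem:density} gives
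\[
\delta(t)=m^g\big(t^g-m^g(t-1)_+^g\big)\qquad\text{for }0\le t<m/w.
\]
This tends to $0$ as $t\to m/w$.

To see that $\delta(t)=0$ for $t\ge m/w$, we show that $\delta(t)/t^g$ is nonincreasing for $t>0$. The ring $R'$ is finite over a polynomial ring generated by $g+1$ sections of $L$. Let it be generated in degrees at most $b$. Then $Q=(R'/I^{[q]})_{\ge b}$ is generated in degree $b$, and we claim that
\[
\dim Q_{b+j}\Big/\binom{j+g}g
\]
is nonincreasing in $j$. Passing to an initial submodule reduces this to the quotient of the polynomial ring by a monomial ideal. Choose a monomial of degree $j$ uniformly, with exponents $u_0,\dots,u_g$, and multiply it by the $l$-th variable with probability $(u_l+1)/(j+g+1)$. The result is uniformly distributed in degree $j+1$, and it lies in the ideal whenever the chosen monomial does. This proves the claim, and letting $q\to\infty$ gives the monotonicity of $\delta(t)/t^g$.

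Finally,
\[
\int_0^{m/w}\delta(t)\,dt=\frac{m^{2g+1}-m^{2g}}{(g+1)\,w^{g+1}}=\frac{m^{2g}}{(g+1)\,w^g}.\qedhere
\]
\end{proof}

\begin{example}
For $g=1$ and $m=3$ we recover the value $9/4$ for smooth plane cubics. For $g=2$ and $m=2$, with $A$ the Jacobian of a smooth curve and $p\ne2$, the subring $R$ is the coordinate ring of a Kummer quartic surface, and $\nu=2$. So every Kummer quartic in odd characteristic has Hilbert--Kunz multiplicity $\frac12\cdot\frac{16}3=\frac83$.
\end{example}

\begin{thebibliography}{MMS13}

\bibitem[AC26]{AC26} C.~Anghel and F.~Chindea, \emph{Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on projective space}, arXiv preprint, November 2026.

\bibitem[BC97]{BC97} R.-O.~Buchweitz and Q.~Chen, \emph{Hilbert--Kunz functions of cubic curves and surfaces}, J. Algebra \textbf{197} (1997), 246--267.

\bibitem[BLM12]{BLM12} H.~Brenner, J.~Li and C.~Miller, \emph{A direct limit for limit Hilbert--Kunz multiplicity for smooth projective curves}, J. Algebra \textbf{372} (2012), 488--504.

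\bibitem[Br06]{Br06} H.~Brenner, \emph{The rationality of the Hilbert--Kunz multiplicity in graded dimension two}, Math. Ann. \textbf{334} (2006), 91--110.

\bibitem[Br13]{Br13} H.~Brenner, \emph{Irrational Hilbert--Kunz multiplicities}, arXiv:1305.5873.

\bibitem[Bri16]{Bri16} D.~Brinkmann, \emph{Hilbert--Kunz functions of surface rings of type ADE}, arXiv:1604.08435.

\bibitem[Fa93]{Fa93} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[FT03]{FT03} N.~Fakhruddin and V.~Trivedi, \emph{Hilbert--Kunz functions and multiplicities for full flag varieties and elliptic curves}, J. Pure Appl. Algebra \textbf{181} (2003), 23--52.

\bibitem[GM10]{GM10} I.~Gessel and P.~Monsky, \emph{The limit as $p\to\infty$ of the Hilbert--Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.

\bibitem[HM93]{HM93} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. \textbf{214} (1993), 119--135.

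\bibitem[Irr26]{Irr26} \emph{Irrational Hilbert--Kunz multiplicities from abelian surfaces}, arXiv:2612.22099.

\bibitem[JP20]{JP20} Z.~Jiang and G.~Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[Ma76]{Ma76} M.~Maruyama, \emph{Openness of a family of torsion free sheaves}, J. Math. Kyoto Univ. \textbf{16} (1976), 627--637.

\bibitem[MMS13]{MMS13} M.~Majidi-Zolbanin, N.~Miasnikov and L.~Szpiro, \emph{Entropy and flatness in local algebraic dynamics}, Publ. Mat. \textbf{57} (2013), 509--544.

\bibitem[Mo83]{Mo83} P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Mu78]{Mu78} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Op11]{Op11} D.~Oprea, \emph{The Verlinde bundles and the semihomogeneous Wirtinger duality}, J. Reine Angew. Math. \textbf{654} (2011), 181--217.

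\bibitem[SB98]{SB98} N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem[Su99]{Su99} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. \textbf{119} (1999), 41--52.

\bibitem[Tr07]{Tr07} V.~Trivedi, \emph{Hilbert--Kunz multiplicity and reduction mod $p$}, Nagoya Math. J. \textbf{185} (2007), 123--141.

\bibitem[Tr18]{Tr18} V.~Trivedi, \emph{Hilbert--Kunz density function and Hilbert--Kunz multiplicity}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8403--8428.

\bibitem[Tr19]{Tr19} V.~Trivedi, \emph{Toward Hilbert--Kunz density functions in characteristic $0$}, Nagoya Math. J. \textbf{235} (2019), 158--200.

\bibitem[Tu12]{Tu12} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[Wa00]{Wa00} K.-i.~Watanabe, \emph{Hilbert--Kunz multiplicity of toric rings}, Proc. Inst. Nat. Sci. Nihon Univ. \textbf{35} (2000), 173--177.

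\end{thebibliography}

\end{document}
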